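# The time delay of symmetry resolved entanglement survives weak integrability breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** After a quench in a free-fermion chain, the entanglement in a charge sector at distance $\Delta q$ from the mean starts to grow only at $t_D=\pi|\Delta q|/4$. This delay is usually explained with stable quasiparticles, and it has been open whether it persists for non-integrable Hamiltonians. We prove that it is stable at weak coupling. We add to the XX chain an arbitrary finite-range, charge-conserving perturbation of strength $g$, and quench from the Néel or the dimer state. For a block of $\ell\ge24|\Delta q|$ sites, $t<t_D$ and any $\delta>0$, all Rényi entropies of the sector are at most $\delta t$ in the ballistic limit, for all but an arbitrarily small fraction of the couplings $|g|\le g_0$. The bound $g_0$ does not shrink as $t\to\infty$. For the same couplings, the sector has probability $e^{-\Phi t^2}$, with the free rate $\Phi$ up to an error $\delta$.

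*Introduction.—* When a charge is conserved, the entanglement generated by a quench can be resolved into charge sectors [1], and this resolution is accessible to cold-atom experiments [2]. For free fermions, Parez, Bonsignori and Calabrese found that the entropy $S_n(q)$ of a sector is switched on only after a time $t_D=\pi|\Delta q|/4$ [3,4]. Both papers end by asking whether this effect is robust when integrability is lost.

Space-time duality has since given predictions for interacting integrable models [5] and exact results for Rule 54 [6]. Ref. [5] also proves a delay for every brickwork circuit, because a strict light cone keeps the sector exactly empty at early times. Hamiltonian dynamics has no such cone. Large charge transfers are extremely unlikely [7], but they occur, and $S_n(q)$ refers to the *normalised* state in the sector. A small probability says nothing about the entanglement of that state. We know of no estimate of it before $t_D$, even for free fermions.

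In this Letter, we bound this entanglement in weakly interacting chains, integrable or not. The limit $t\to\infty$ is taken at fixed coupling $g$, so the result extends far beyond the golden-rule scattering time $g^{-2}$. The difficulty is that the Schmidt spectrum must be controlled to accuracy $e^{-\mathrm{const}\,t^2}$, where light-cone approximations no longer help. We achieve this by applying Hölder's inequality, with Schatten exponents of order $1/t$, to transfer operators acting in the space direction.

Several ingredients come from earlier work. Exponential weights were used for transport bounds in Ref. [7], complex Burgers profiles are standard for limit shapes [8], and transverse contraction goes back to Ref. [9]. The free rate function is, after rescaling, the one obtained for domain-wall melting by a Coulomb gas calculation [10]. The link between the Néel and domain-wall problems is in Ref. [11]. Low-rank bounds for dynamics without post-selection are studied in Ref. [12], and disentangling by non-Hermitian evolution in Ref. [13].

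*Quantities of interest.—* We take an open chain of $L=3\ell$ spins, with $\ell$ even, and let $A$ be its middle third. The Hamiltonian is

$$H=\sum_x(\sigma_x^+\sigma_{x+1}^-+\sigma_x^-\sigma_{x+1}^+)+g\sum_xV_x .\tag{1}$$

Each $V_x$ is Hermitian, has norm at most one, acts on the sites $x,\dots,x+m$, and commutes with $Q=\sum_x\sigma_x^+\sigma_x^-$. It may depend on $x$ and, piecewise continuously, on time. We can assume that $m$ is even. The initial state is the Néel state or the product of singlets on the pairs $(2j-1,2j)$.

Let $\psi$ be the state at time $t$ and $\psi_q$ its projection on $Q_A=q$. We write $\Delta Q=Q_A-\ell/2$, $\Delta q=q-\ell/2$ and $p(q)=\|\psi_q\|^2$. We view vectors as matrices between $A$ and $\bar A$, and set $\|X\|_\nu=(\sum_j\lambda_j^\nu)^{1/\nu}$, where $\lambda_j$ are the singular values. The symmetry resolved Rényi entropies are then

$$S_{\nu/2}(q)=\frac{\nu}{1-\nu/2}\log\frac{\|\psi_q\|_\nu}{\|\psi_q\|_2},\tag{2}$$

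and they are non-increasing in the index. The quasi-norm $\|X\|_\nu$ is non-increasing in $\nu$ and multiplicative under tensor products. It also obeys [14]

$$\|XY\|_\nu\le\|X\|_{\nu_1}\|Y\|_{\nu_2}\quad\Big(\frac1\nu=\frac1{\nu_1}+\frac1{\nu_2}\Big),\qquad \|X+Y\|_\nu^\nu\le\|X\|_\nu^\nu+\|Y\|_\nu^\nu\quad(\nu\le1).\tag{3}$$

The ballistic limit is $t\to\infty$ with $|\Delta q|=ut+O(1)$ and $\ell=\bar\ell t+O(1)$. The condition $t<t_D$ becomes $u>4/\pi$, and we assume $\bar\ell\ge24u$. We parametrise $u$ by $\beta>0$ through

$$u=\frac1\pi\int_0^\pi\!\sqrt{\beta^2+4\cos^2\phi}\,d\phi,\qquad \mu=\int_{-\beta}^{\beta}\!\operatorname{arcsinh}\frac{\sqrt{\beta^2-x^2}}2\,dx,\qquad \Phi=\mu u-\beta^2 .\tag{4}$$

Both $u$ and $\mu$ increase with $\beta$, and $u\to4/\pi$ as $\beta\to0$. Moreover $\beta<u$ and $\mu\le2u\log(1+u)$. We take $\Delta q>0$; for the other sign one reverses the weights introduced below.

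*Free fermions.—* We begin with a space-time profile for the charge transfer through one end of $A$. It serves only to choose a trial state and a weight, so its optimality need not be assumed. Measure the distance $x$ from that end and the time $s$ in units of $t$. For $0\le s<1$ let

$$w=\frac{\sqrt{x^2-\beta^2(1-s^2)}-xs}{1-s^2}=\frac{x^2-\beta^2}{\sqrt{x^2-\beta^2(1-s^2)}+xs},\tag{5}$$

where the root is continued from the upper half $x$-plane and behaves as $x$ at infinity. Define real fields $a\ge0$, $\varrho\in[0,1]$, $b$ and $j$ by

$$w=z+z^{-1},\qquad z=e^{a+i\pi\varrho},\qquad z-z^{-1}=-b+i\pi j .\tag{6}$$

The function $w$ is non-real exactly inside the ellipse $x^2<\beta^2(1-s^2)$, and $w(-x,s)=-\overline{w(x,s)}$. To the right of the ellipse it increases with $x$ and obeys $x=sw+\sqrt{w^2+\beta^2}$. It equals $\pm2$ on the lines $x=\pm(2s+\sqrt{4+\beta^2})$, beyond which we freeze $z$ at $\pm1$.

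Since $\partial_sw+w\partial_xw=0$, we have $\partial_s\log z+\partial_x(z-z^{-1})=0$. The fields are continuous and piecewise smooth, with locally integrable derivatives. Hence there is a $C^1$ function $\theta$, vanishing far to the left, with

$$\partial_x\theta=a,\qquad\partial_s\theta=b,\qquad\partial_s\varrho+\partial_xj=0 .\tag{7}$$

Put $y_\pm=\sqrt{4+\beta^2}\pm2$. The following properties are read off from Eq. (5).

- **(P1)** The field $a$ is even in $x$, and $\varrho-\frac12$ is odd. For $|x|\ge\beta$ one has $a=b=0$, and $\theta$ rises from $0$ on the left to $\mu$ on the right. At $s=0$, $\varrho=\frac12$ for $|x|<\beta$.
- **(P2)** One has $a>0$ for $|x|<y_-$ at all times. At $s=1$, $w=(x^2-\beta^2)/2x$. At that time $\varrho=1$ on $(0,y_-)$, $\varrho$ falls to zero across the band $[y_-,y_+]$, and $a=0$ for $x\ge y_-$.
- **(P3)** For $|x|\le\beta$, $e^a\le C\min\{|x|^{-1},(1-s)^{-1/2}\}$ and $|b|\le2\sinh a$.
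- **(P4)** $\int\operatorname{Im}w\,dx=\pi\beta^2/2$ at all times, and $\int_0^1j(0,s)\,ds=u/2$.

We now bound $G(\mu)=\|e^{\mu t\Delta Q}\psi\|^2$ from below at $g=0$. Let $C$ be the fermionic correlation matrix, $\Gamma=2C-1$, and $X=P_{\bar A}\Gamma P_A$, where $P_A$ and $P_{\bar A}$ project on sites. Then $G=\det_A[\cosh\mu t+\Gamma_A\sinh\mu t]$. Reflection combined with a spin flip gives $G(\mu)=G(-\mu)$, and $\Gamma^2=1$. Therefore

$$G(\mu)^2=\det[1+\sinh^2(\mu t)\,X^\dagger X].\tag{8}$$

For the Néel state, $X$ equals $P_{\bar A}e^{-2ith}P_A$ up to phases, where $h$ is the hopping matrix. Expand the exponential in paths. Those of length at least $\ell/2$ contribute at most $(8et/\ell)^{\ell/2}$ to an entry. Shorter ones do not reach the ends of the chain. They reproduce, up to phases and a similar error, two copies of the Hankel matrix $\mathcal H_{ik}=J_{i+k+1}(4t)$, $i,k\ge0$.

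The assumption $\bar\ell\ge24u$ implies $\frac{\bar\ell}2\log\frac{\bar\ell}{8e}>2u\log(1+u)\ge\mu$. The trace norm of the error is thus $o(e^{-\mu t})$. As $\log(1+\lambda^2\sinh^2\mu t)$ has Lipschitz constant $\sinh\mu t$ in $\lambda$, we obtain $\log G=\log\det[1+\sinh^2(\mu t)\mathcal H^2]+o(1)$.

The matrix $\mathcal H^2$ is the discrete Bessel kernel, so we can use the following result [15]. Give each partition of each integer $N\geq0$ the probability $e^{-4t^2}[(2t)^N\dim/N!]^2$, where $\dim$ counts its standard tableaux. If $d$ is its number of diagonal boxes, then $\det(1+y\mathcal H^2)=\mathbb E(1+y)^d$. We keep one self-conjugate partition, with arm lengths $k_1>\dots>k_d\ge0$. Frobenius' formula gives

$$\log G\ge-4t^2+2d\log\cosh\mu t+2\log\left[\prod_i\frac{(2t)^{2k_i+1}}{k_i!^2}\,\frac{\prod_{i<i'}(k_i-k_{i'})^2}{\prod_{i,i'}(k_i+k_{i'}+1)}\right]+o(1).\tag{9}$$

Choose the $k_i$ as the integer parts of $t$ times the quantiles, of mass $1/t$, of the density $\varrho_1(y)=\varrho(y,1)$ on $y>0$. They are distinct because $\varrho_1\le1$. By Stirling's formula, the right side divided by $t^2$ tends to

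$$\mathcal L=-4+2\mu\!\int\!\varrho_1+E,\qquad E=\int4y\log\frac{2e}y\,\varrho_1(y)\,dy+2\iint\log\frac{|y-y'|}{y+y'}\,\varrho_1(y)\varrho_1(y')\,dy\,dy' .\tag{10}$$

On the band, $y=w+\sqrt{w^2+\beta^2}$ with $w=2\cos\pi\varrho_1$. Integrating over $\varrho_1$ gives $\int\varrho_1=u$ and $\int y\varrho_1=(4+\beta^2)/2$.

To evaluate $E$, let $W(y)=\delta E/\delta\varrho_1(y)$, so that $W(0)=0$. The function $\log z-\log(y/2)$, with $z+z^{-1}=(y^2-\beta^2)/2y$, is analytic in the upper half plane and vanishes at infinity. Its imaginary part on the real axis is $\pi\operatorname{sgn}(y)\varrho_1(|y|)$. Cauchy's formula then gives $W'(y)=-4a(y,1)$ for $0<y<y_+$. By (P1) and (P2), $W=-2\mu$ on the band.

It follows that $\mathcal L$ is stationary under the dilation $\varrho_1(y)\to\varrho_1(y/c)$, which to first order acts only on the band. This dilation turns $\mathcal L$ into $-4+2\mu uc+c^2[E-2(4+\beta^2)\log c]$. Stationarity at $c=1$ gives $E=4+\beta^2-\mu u$. Using the same partition for any $\mu'$ near $\mu$, we find

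$$\liminf_{t\to\infty}t^{-2}\log G(\mu')\ge\mathcal L+2u(\mu'-\mu),\qquad\mathcal L=\mu u+\beta^2 .\tag{11}$$

For the dimer state, $\Gamma=-(h+h')/2$ initially, where $h'$ is the hopping matrix with alternating signs. The matrices $h$ and $h'$ anticommute except at the ends of the chain. Hence $X=-\frac12P_{\bar A}e^{-2ith}P_Ah'_A$, up to a term of rank at most four and a long-path error as above. For even $\ell$, the singular values of $h'_A/2$ are at least $1/(\ell+1)$. Compared with the Néel state, $\log G$ is therefore lowered by at most $O(\ell\log\ell)$, and Eq. (11) holds again.

*Spatial transfer operators.—* We turn to upper bounds and allow $g$ to be complex. For now, let $\theta$ be any real $C^1$ function on the rescaled rectangle $[0,3\bar\ell]\times[0,1]$, with gradient $(a,b)$. At time $t'$ define $\Theta(t')=\frac t2\sum_x\theta(x/t,t'/t)\sigma_x^z$.

The weighted state $\varphi=e^{\Theta}\psi$ evolves with the generator $\dot\Theta-ie^{\Theta}He^{-\Theta}$. Because $V_x$ conserves charge, $e^\Theta V_xe^{-\Theta}$ stays bounded as $t\to\infty$. In any space-time box of fixed size, the generator therefore approaches

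$$\frac b2\sum_x\sigma_x^z-i\sum_x\big(e^{a}\sigma_{x+1}^+\sigma_x^-+e^{-a}\sigma_{x+1}^-\sigma_x^+\big)\tag{12}$$

as $t\to\infty$ and $g\to0$. Here $(a,b)$ is taken at the centre of the box, and the convergence is uniform in the box and in $V$.

Cut the chain into slices of $m$ sites, so that each term crosses at most one cut. Write the terms crossing a cut as $\sum_\iota f_\iota\,O_\iota\otimes O'_\iota$. Two labels $\iota$ describe the hops, and finitely many others describe the interaction in a fixed operator basis. We assign the hopping coefficients to the slice on the right, and split each interaction coefficient as $\sqrt{f_\iota}\sqrt{f_\iota}$.

Now expand the propagator in all crossing terms. A *history* at a cut is a finite list of ordered times and labels. Let $\mathcal K_T$ be the $L^2$ space of histories in an interval of length $T$. Fix basis states of a slice at the two ends of the interval. The slice then defines an integral operator on $\mathcal K_T$. Its kernel is the matrix element of the slice's own evolution, with the insertions prescribed by the left and right histories.

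With $k$ insertions in total, this kernel is at most $e^{CT}C^k$, while the histories with $k$ events have volume at most $(CT)^k/k!$. The operator is thus Hilbert–Schmidt, with norm at most $e^{C(T+1)}$. In that norm it depends continuously on the coefficients, measured in the supremum norm.

Placing slices side by side multiplies these operators. Stacking them in time takes their tensor product and sums over the intermediate basis states. A box of $R$ sites, with $R$ a multiple of $m$, is a product of $R/m$ Hilbert–Schmidt operators. By Eq. (3), *a box depends continuously on the coefficients in $\|\cdot\|_{\kappa/R}$ for every $\kappa\ge2m$.* This is how interactions will be included.

*The free box.—* Let $B$ be the box operator for the generator (12), and define

$$r_\kappa(a,b)=\frac{|b|}2+\frac1\kappa\sum_\pm\int\frac{d\omega}{2\pi}\log\big(1+e^{\kappa(\pm a-\Lambda)}\big),\qquad\Lambda=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\log|\omega+ib+2\cos k|\ge0 .\tag{13}$$

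We show that, for $\kappa\ge2m$,

$$\limsup_{R\to\infty}\,\limsup_{T\to\infty}\,\sup\Big[\frac{\log\|B\|_{\kappa/R}}{RT}-r_\kappa(a,b)\Big]\le0,\tag{14}$$

where the supremum is over the basis states and over $(a,b)$ in a bounded set.

By a spin flip we can take $b\le0$. Only hopping labels occur, and their histories form a fermionic Fock space. After a Jordan–Wigner transformation, insertions at site $R$ carry the parity of the box. This supplies the fermionic time-ordering sign, up to signs that depend on only one of the two histories and so do not affect singular values.

We create the two basis states by extra fermionic legs, and apply Wick's theorem in the empty box, which evolves with the factor $e^{|b|RT/2}$. Thus $e^{-|b|RT/2}B$ is a compression of a Gaussian vector $e^M\in\bigwedge\mathfrak h_1\otimes\bigwedge\mathfrak h_2$. Here $\mathfrak h_1$ contains the left, top and bottom legs, $\mathfrak h_2$ contains the right legs, and $M=M_{11}+M_{12}+M_{22}$ is the two-form of contractions.

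With $N$ the number of legs on each side,

$$e^M=\big(e^{M_{11}}2^{-N}\otimes e^{M_{22}}2^{-N}\big)\,e^{4M_{12}}.$$

A singular value decomposition splits each factor into pairs of modes. A singular value $\lambda$ of $M_{11}$ or $M_{22}$ gives the matrix $\left(\begin{smallmatrix}1&0\\\lambda&1/4\end{smallmatrix}\right)$ on even states and $1/2$ on odd ones, with norm at most $(1+2\lambda^2)^{1/2}$. A singular value of $M_{12}$ gives the two Schmidt values $1$ and $4\lambda$. Hence

$$\log\|e^M\|_\nu\le\frac12\sum_{M_{11},M_{22}}\log(1+2\lambda^2)+\frac1\nu\sum_{M_{12}}\log\big(1+(4\lambda)^\nu\big).\tag{15}$$

Let $h_R$ be the hopping matrix of the box. Let $K_{xy}$ be the operator on $L^2[0,T]$ with kernel $[e^{(t'-t'')(b-ih_R)}]_{xy}$ for $t'>t''$, and zero otherwise. Apart from at most $2R$ extra rows and columns, $M_{11}=K_{11}$, $M_{22}=K_{RR}$ and $M_{12}=e^{aR}K_{R1}\oplus e^{-aR}K_{1R}$. At fixed $R$, all these operators have norm $O(T)$.

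Replace the retarded boundary condition by a periodic one with twist $\phi$. This changes $K_{xy}$ by rank at most $R$ and makes it diagonal in frequency. The singular values become $|[(\omega+ib+h_R)^{-1}]_{xy}|$ with $\omega\in(2\pi\mathbb Z+\phi)/T$. We use interlacing and then average over $\phi$. Each sum in Eq. (15) is then at most $O(\log T)$, at fixed $R$, plus $T\int d\omega/2\pi$ of the same function of the resolvent entries.

The diagonal entries are bounded by the inverse distance from $\omega$ to a set of $R$ points in $[-2,2]$. They contribute $O(T\log R)$. The corner entries have modulus $1/|\det(\omega+ib+h_R)|$. The quantity $R^{-1}\log|\det(\omega+ib+h_R)|$ is a Riemann sum for $\Lambda$. It converges locally in $L^1(d\omega)$, uniformly for bounded $b$, and is at least $\log(|\omega|-2)$ for $|\omega|>2$. Setting $\nu=\kappa/R$ proves Eq. (14).

As $\kappa\to\infty$, $r_\kappa$ decreases locally uniformly to $r=|b|/2+\int\frac{d\omega}{2\pi}(|a|-\Lambda)_+$. The level set $\Lambda=|a|$ in the $(\omega,b)$ plane is the ellipse with semi-axes $2\cosh a$ and $2\sinh|a|$. So $r=|b|/2$ for $|b|\ge2\sinh|a|$. Otherwise, take $a>0$ and write $b=-2\sinh a\cos\pi\varrho$. Then $\partial_ar=\frac2\pi\cosh a\sin\pi\varrho$, which integrates to

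$$r=(\varrho-\tfrac12)\,b+\tfrac2\pi\sinh a\sin\pi\varrho .\tag{16}$$

We need two more facts. First, $\Lambda\ge\log|\omega/2|$ gives $r_\kappa\le|b|/2+2\cosh a$ for $\kappa\ge2$. Second,

$$\kappa(r_\kappa-r)=\sum_\pm\int\frac{d\omega}{2\pi}\log\big(1+e^{-\kappa|\pm a-\Lambda|}\big)\ \downarrow\ 0\qquad\text{if }(a,b)\ne(0,0).\tag{17}$$

*Interacting chains.—* Fix $\kappa\ge2m$, $\epsilon>0$ and a small $\gamma>0$. Let $\Sigma$ be the two strips within rescaled distance $\gamma$ of the ends of $A$, and put $\nu_t=\kappa/(2\gamma t)$. We claim that, for all sufficiently small complex $g$ and all large $t$,

$$t^{-2}\log\|\varphi\|_2\le\iint r+\epsilon,\tag{18}$$

$$t^{-2}\log\|\varphi\|_{\nu_t}\le\iint r+\iint_\Sigma(r_\kappa-r)+\frac{8\gamma^2\log2}{\kappa}+\epsilon .\tag{19}$$

Take $\epsilon'\ll\epsilon$ and choose the parameters in the following order.

1. Choose $\kappa'\ge\kappa$ with $r_{\kappa'}\le r+\epsilon'$ on the range of $\nabla\theta$.
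2. Choose $R>\kappa'$, and then $T_0\gg R/\epsilon'$, so that Eq. (14) holds within $\epsilon'$ for both $\kappa$ and $\kappa'$ and all $T\ge T_0$. Take $T\in[T_0,2T_0]$ dividing $t$.
3. Take $|g|$ small and $t$ large. By continuity and Eq. (3), every interacting box then obeys the same bounds within $2\epsilon'$.

A column of $R$ sites and duration $t$ is a sum of at most $2^{Rt/T}$ tensor products of boxes. The vector $e^{\Theta(0)}\psi(0)$ factorises over columns, with factors of bounded norm, since every two-site cell has zero magnetisation. For any final basis state of the column, Eq. (3) therefore gives

$$\log\|\text{column}\|_{\kappa/R}\le\sum_{\text{boxes}}RT\,(r_\kappa+3\epsilon')+O(1),$$

and likewise for $\kappa'$. The two end columns, of width between $R$ and $2R$, are vectors in $\mathcal K_t$ of norm $e^{O(t)}$. Each of the $2^L$ components of $\varphi$ is a product of columns between these vectors. The bound for $\kappa'$ proves Eq. (18).

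For Eq. (19), fix the final spins in the columns that meet $\Sigma$. There are at most $2^{4\gamma t+4R}$ choices. For each choice, the matrix between $A$ and $\bar A$ has the form $\mathcal M\,(\mathcal T_1^{\mathsf T}\otimes\mathcal T_2)\,\mathcal O$. Here $\mathcal T_1$ and $\mathcal T_2$ are the products of columns in the two strips, while $\mathcal M$ and $\mathcal O$ contain the remaining columns of $A$ and $\bar A$.

The operator norms of $\mathcal M$ and $\mathcal O$ are bounded by their Hilbert–Schmidt norms. These are at most $e^{O(t)}$ times the product of the $\kappa'/R$ norms of their columns. Each $\mathcal T_i$ contains at least $2\gamma t/R$ columns. By Hölder's inequality, $\|\mathcal T_i\|_{\nu_t}$ is at most the product of their $\kappa/R$ norms. Finally, summing over the fixed spins costs a factor $2^{(4\gamma t+4R)/\nu_t}$. This proves Eq. (19).

*The optimal weight.—* We return to the function $\theta$ of Eq. (7). On that profile, Eq. (16) gives $r=(\varrho-\frac12)b+\operatorname{Im}w/\pi$ and $\partial_xr=(\varrho-\frac12)\partial_xb+j\,\partial_xa$ in all regions. Consider

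$$F(s)=\int_{-Y}^{Y}(\varrho-\tfrac12)(\theta-xa)\,dx,\qquad Y>y_+ .$$

Both $j$ and $r$ vanish at $x=\pm Y$. Eq. (7), integration by parts and (P4) give

$$F'(s)=\int\big[(\varrho-\tfrac12)b-x\,\partial_xr\big]dx=2\int r\,dx-\frac{\beta^2}2 .$$

Write $\theta=\mu\mathbf 1_{x>0}+\vartheta$. By (P4), the contribution of $\mu\mathbf 1_{x>0}$ to $F$ increases by $\mu u/2$ between $s=0$ and $s=1$. The rest of $F$ vanishes at $s=0$ by (P1). At $s=1$ it equals $\int_0^{y_-}(\vartheta-x\partial_x\vartheta)dx=-\int|\vartheta|dx$ by (P2), the limit being justified by (P3). Thus

$$2\iint r\,dx\,ds+\int|\vartheta(x,1)|\,dx=\frac{\mu u+\beta^2}2=\frac{\mathcal L}2 .\tag{20}$$

On the chain we use the weight $\theta(x-\bar\ell,\zeta s)-\theta(x-2\bar\ell,\zeta s)$, which is $C^1$ up to $s=1$ when $\zeta<1$. The gradients of its two terms have disjoint supports. The operator $e^{\mu t\Delta Q-\Theta(t)}$ is a product over sites, so it multiplies each Schmidt value by at most its norm. That norm is $\exp[t^2\int|\vartheta(x,\zeta)|dx+O(t)]$.

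By (P3) and $r_\kappa\le|b|/2+2\cosh a$, the integrals in Eqs. (18) and (19) converge as $\zeta\uparrow1$. We fix $\zeta$ close to one and use Eq. (20). For any $\epsilon>0$, all sufficiently small complex $g$ and all large $t$, we obtain

$$t^{-2}\log\|e^{\mu t\Delta Q}\psi\|_2\le\frac{\mathcal L}2+\epsilon,\qquad t^{-2}\log\|e^{\mu t\Delta Q}\psi\|_{\nu_t}\le\frac{\mathcal L}2+\frac{2\gamma}\kappa D+\epsilon,\tag{21}$$

where

$$D=4\gamma\log2+\frac1\gamma\int_0^1\!ds\int_{-\gamma}^{\gamma}\!dx\;\kappa(r_\kappa-r).\tag{22}$$

For $\gamma<y_-$, (P2) gives $a>0$ throughout the strip. By Eq. (17) and dominated convergence, *$D$ can be made arbitrarily small* by choosing first $\gamma$ small and then $\kappa$ large. This is where $t<t_D$ produces the delay.

At $g=0$, Eqs. (11) and (21) match, so $t^{-2}\log G(\mu)\to\mathcal L(\mu)$. The same holds for nearby $\beta$, because the conditions used on $\bar\ell$ were strict inequalities. Applying Eq. (11) with $\mu$ and $\mu'$ in both orders gives $d\mathcal L/d\mu=2u$.

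By Chernoff's bound, $\Delta q/t$ then concentrates at $u'=u(\mu')$ under the tilted distribution $p(q)e^{2\mu't\Delta q}/G(\mu')$. So some sector with $\Delta q/t=u'+o(1)$ has probability $\exp[t^2(\mathcal L(\mu')-2\mu'u'+o(1))]$. At $g=0$, $Q_A$ is a sum of independent Bernoulli variables. Hence $p$ is log-concave and, being symmetric, non-increasing in $|\Delta q|$. Letting $\mu'\downarrow\mu$, and using Eq. (21) for the reverse inequality, we get

$$t^{-2}\log p(q)\big|_{g=0}\longrightarrow\mathcal L-2\mu u=-\Phi .\tag{23}$$

*The time delay.—* We can now state and prove the main result.

**Theorem.** *Fix $m$, $u>4/\pi$, $\bar\ell\ge24u$ and $\delta,\eta>0$. There are positive constants $g_0$, $n_0$ and $t_0$ such that the following holds for both initial states, every $V$ as in Eq. (1), every $t\ge t_0$ and every $0<g_1\le g_0$. For all $g\in[-g_1,g_1]$ outside a set of relative measure at most $\eta$,*

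$$S_n(q)\le\delta\,t\quad\text{for all }n\ge n_0/t,\qquad\big|\log p(q)+\Phi t^2\big|\le\delta\,t^2 .\tag{24}$$

*The upper bound on $p(q)$ holds without exceptions.*

The von Neumann entropy and every fixed Rényi index $n>0$ are included. Taking $V=0$ shows that $S_n(q)=o(t)$ for free fermions before $t_D$.

*Proof.* Choose $\gamma$ and $\kappa$ so that $D\le\delta/4$. Let $\epsilon>0$, and choose $g_0$ so that Eq. (21) holds for complex $|g|\le2eg_0$. Projecting on the sector gives, for large $t$,

$$t^{-2}\log\|\psi_q\|_2\le-\frac\Phi2+2\epsilon,\qquad t^{-2}\log\|\psi_q\|_{\nu_t}\le-\frac\Phi2+\frac{2\gamma}\kappa D+2\epsilon .\tag{25}$$

It remains to exclude cancellations that would make $\|\psi_q\|_2$ much smaller. Let $\psi_q^0$ be the vector at $g=0$. The function

$$f(g)=\langle\psi_q^0|\psi_q\rangle/\|\psi_q^0\|_2^2$$

is entire, with $f(0)=1$. By Eqs. (23) and (25), $\log|f|\le3\epsilon t^2$ for $|g|\le2eg_0$.

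We use Cartan's estimate [16]. If $f$ is holomorphic for $|g|\le2eg_1$, with $f(0)=1$ and $\log|f|\le K$, then $\log|f|\ge-cK$ for $|g|\le g_1$ outside discs whose radii sum to at most $\eta g_1$. The constant $c$ depends only on $\eta$.

These discs cover at most a fraction $\eta$ of $[-g_1,g_1]$. Outside them,

$$t^{-2}\log\|\psi_q\|_2\ge t^{-2}\log\big(|f|\,\|\psi_q^0\|_2\big)\ge-\frac\Phi2-(1+3c)\epsilon .$$

Inserting this and Eq. (25) into Eq. (2) yields

$$S_{\nu_t/2}(q)\le\frac{t}{1-\nu_t/2}\Big[D+\frac{3(1+c)\kappa\epsilon}{2\gamma}\Big].$$

For small enough $\epsilon$, this bound and the two bounds on $\|\psi_q\|_2$ give Eq. (24). The range of $n$ follows from monotonicity, with $n_0=\kappa/4\gamma$. ∎

*Conclusions.—* We have shown that the time delay does not require integrability. For $t<t_D$ and most weak couplings, two statements hold:

(i) The entropy per unit time of the normalised sector state tends to zero with the coupling, uniformly as $t\to\infty$.

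(ii) The sector has probability $e^{-\Phi t^2}$, with a rate that tends to the free one.

The time $t_D=\pi|\Delta q|/4$ cannot be increased in a statement valid for all $V$, since for $V=0$ the entropy is extensive for $t>t_D$ [3,4]. Before $t_D$, conditioning on the charge acts as a non-Hermitian tilt of the hopping near the ends of $A$. The tilt selects essentially one history of the transferred charge, and weak interactions cannot undo this selection.

The theorem has limits. At fixed $g\ne0$ it gives a small entropy per unit time, and we have not shown that this rate is exactly zero. The exceptional couplings may depend on $t$, $q$ and $V$, and we do not know whether any exist. The chain length is proportional to $t$, and the constant $24$ has not been optimised. Strong coupling, the growth after $t_D$, and equipartition in non-integrable chains remain open.
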